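\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Heat measures and Kazhdan's theorem]
{Heat measures on metric graphs and\\ a short proof of Kazhdan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shokrieh and Wu proved that, when a tower of finite Galois covers of a compact metric graph converges to an infinite cover, the induced canonical measures converge as well. We give a short proof. After $k$ steps, a discrete heat flow approximates the canonical measure of any Galois cover, and a double count bounds the error by a sum of return probabilities. Both the approximation and the bound are local, and the theorem follows. The same count gives the Gauss--Bonnet formula for infinite covers and an optimal rate of convergence.
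\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Kazhdan's theorem \cite{Kaz} recovers the hyperbolic metric of a compact Riemann surface from the canonical metrics of its finite covers. On a compact metric graph, the role of the canonical metric is played by Zhang's canonical measure \cite{Zha}. Shokrieh and Wu \cite{SW} defined this measure for non-compact graphs too, and proved a graph version of Kazhdan's theorem in which the limit may be any infinite Galois cover.

Their proof has two parts. An inequality in one direction comes from Rayleigh's monotonicity law and an approximation theorem for exhaustions with contracted boundary. The total masses are then matched, using Foster's theorem on the finite covers and the additivity of von Neumann dimension on the infinite one. They mention that they can avoid von Neumann dimension, at the price of a much more technical argument.

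There is also a probabilistic route. One minus the canonical mass of an edge is the probability that the edge lies in the weighted random spanning tree or, on an infinite graph, in the wired spanning forest (see \cite{BLPS}). In this language, at least for equal edge lengths, the theorem can be deduced from earlier work of Aldous and Lyons \cite[Proposition~7.1]{AL}. Their proof has the same two parts: a comparison with spanning trees of wired balls, and a computation of expected degrees based on mass transport. The analogous theorems for Riemann surfaces and K\"ahler manifolds in \cite{BSW,YY} rely on L\"uck's approximation theorem \cite{Luc}.

\subsection{Our contribution}
We give a direct proof of the main theorem of \cite{SW}, for arbitrary edge lengths and arbitrary infinite Galois covers.

\medskip
\noindent{\bf Theorem A} (Shokrieh--Wu){\bf.}
If a tower of finite Galois covers $\Gamma_n$ of a compact metric graph $\Gamma$ converges to an infinite Galois cover $\Gamma'$, then the measures $\mu^{\Gamma_n}$ that their canonical measures induce on $\Gamma$ converge strongly to $\mu^{\Gamma'}$.

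\smallskip
The precise formulation is Theorem~\ref{thm:Kazhdan}.
\medskip

For each Galois cover $X$ of $\Gamma$, finite or not, $k$ steps of a heat flow define a measure $\nu_k^X$ on $\Gamma$ and a sum of return probabilities $p_k^X$. We show that
\[
0\le \nu_k^X(S)-\mu^X(S)\le p_k^X
\qquad\text{for all Borel sets } S\subseteq\Gamma .
\]
For fixed $k$ and large $n$, the covers $\Gamma_n$ and $\Gamma'$ have the same $\nu_k$ and the same $p_k$. Since $p_k^{\Gamma'}\to0$, this proves Theorem~A.

Beyond path lifting, the only result we quote is the spectral theorem for a bounded self-adjoint operator. The argument uses no contractions or exhaustions, no electrical networks or spanning forests, and no dimension theory. It makes no distinction between transient and recurrent covers. The second main theorem of \cite{SW}, which is the hardest step there, comes out along the way.

\medskip
\noindent{\bf Theorem B} (Shokrieh--Wu){\bf.}
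Every infinite Galois cover $\Gamma'$ of $\Gamma$ satisfies $\mu^{\Gamma'}(\Gamma)=-\chi(\Gamma)$.

\smallskip
This is part of Theorem~\ref{thm:GB}.
\medskip

A different choice of polynomial in the same proof gives a rate.

\medskip
\noindent{\bf Theorem C.}
If $\Gamma_n$ and $\Gamma'$ agree to depth $r$, then the error in Theorem~A is $O(1/r)$, with a constant that depends only on the base graph. This order is optimal.

\smallskip
The details are in Theorem~\ref{thm:rate} and Example~\ref{ex:circle}.
\medskip

The ingredients are classical. Lemma~\ref{lem:mass} is a discrete form of the McKean--Singer formula \cite{MS}, which Knill \cite{Kni} discusses for finite graphs. Its proof is the trace argument behind Atiyah's $L^2$ index theorem \cite{Ati}, which here becomes a finite sum. Comparing covers through polynomials in the Laplacian is the method of L\"uck \cite{Luc}. The work closest in spirit is that of Donnelly \cite{Don}, who combined heat kernels with Atiyah's theorem on towers of manifolds. What we add is the observation that, on a graph, the McKean--Singer formula is already a local error bound for the canonical measure. No separate control of the small eigenvalues of $\Gamma_n$ is then needed.

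\subsection{Structure of the paper}
Definitions are collected in \S\ref{sec:def}. The error bound and Theorem~B are proved in \S\ref{sec:heat}, and Theorem~A in \S\ref{sec:Kazhdan}. Theorem~C is proved in \S\ref{sec:rate}, which the other sections do not use.

\section{Metric graphs, Galois covers, and canonical measures}
\label{sec:def}

\subsection{Models and covers}
Let $\Gamma$ be a compact connected metric graph, not a point. We fix a \emph{model}: a finite graph with vertex set $V$, edge set $E$ and lengths $\ell(e)>0$ whose realization is $\Gamma$. After subdividing, we assume that no edge is a loop. We orient each edge $e$ from one endpoint $e^-$ to the other endpoint $e^+$. The Euler characteristic is $\chi(\Gamma)=|V|-|E|$.

Let $X\to\Gamma$ be a Galois cover, always assumed connected. The model lifts to a model $(V_X,E_X)$ of $X$. Deck transformations preserve lengths and orientations, and they permute the lifts of any vertex or edge transitively. A loop in $\Gamma$ lifts to a loop in $X$ exactly when its class lies in $\pi_1(X)\subseteq\pi_1(\Gamma)$. As this subgroup is normal, base points play no role.

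\subsection{Forms and canonical measures}
Let $C^0=\ell^2(V_X)$. Let $C^1$ be the Hilbert space of forms $\omega=\sum_{e\in E_X}\omega_e\,de$ with $\|\omega\|^2=\sum_e\ell(e)\,\omega_e^2<\infty$. These spaces have orthonormal bases $\{\delta_v\}$ and $\{de/\sqrt{\ell(e)}\}$, indexed by vertices and edges. We write $T[x,y]$ for the matrix entries of an operator $T$ in these bases.

The derivative $d\colon C^0\to C^1$ and its adjoint are
\[
(df)_e=\frac{f(e^+)-f(e^-)}{\ell(e)},
\qquad
(d^*\omega)(v)=\sum_{e^+=v}\omega_e-\sum_{e^-=v}\omega_e .
\]
Thus $d[e,e^\pm]=\pm\ell(e)^{-1/2}$, and all other entries of $d$ vanish. Put $\varepsilon=\bigl(2\sum_{e\in E}1/\ell(e)\bigr)^{-1}$. The edges at a vertex of $X$ lie over distinct edges of $\Gamma$, so
\begin{equation}\label{eq:norm}
\|df\|^2\le\sum_{e\in E_X}\frac{2f(e^+)^2+2f(e^-)^2}{\ell(e)}
\le\varepsilon^{-1}\|f\|^2 .
\end{equation}

\begin{Definition}[{\cite[\S5]{SW}}]
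Let $\pi$ be the orthogonal projection of $C^1$ onto the space $\ker d^*$ of $L^2$ harmonic forms. The \emph{canonical measure} of $X$ spreads the mass $\pi[e,e]=\langle\pi(de),de\rangle/\ell(e)$ uniformly over each edge $e\in E_X$. The \emph{induced measure} $\mu^X$ on $\Gamma$ is uniform on each edge $e\in E$, with
\[
\mu^X(e)=\pi[\tilde e,\tilde e]\qquad\text{for any lift $\tilde e$ of $e$.}
\]
\end{Definition}

The lift does not matter, since $d$ and $d^*$ commute with deck transformations. Neither does the model: subdivision leaves the Hilbert space $\ker d^*$ unchanged, and the density on $e$ is $\sum_\omega\omega_e^2$, with $\omega$ running over an orthonormal basis of that space. In \cite{SW} the measure $\mu^X$ is written $\mu_{\phi,\mathrm{can}}$, where $\phi$ is the covering map.

\section{Heat measures and the Gauss--Bonnet formula}
\label{sec:heat}

In this section $X$ is any Galois cover of $\Gamma$, finite or infinite.

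\subsection{Heat measures}
By \eqref{eq:norm}, the self-adjoint operators
\[
\Delta_0=\varepsilon\, d^*d\ \text{ on } C^0,
\qquad
\Delta_1=\varepsilon\, dd^*\ \text{ on } C^1
\]
have spectrum in $[0,1]$.

\begin{Definition}\label{def:heat}
For $k\ge1$, define the \emph{heat measure} $\nu_k^X$ on $\Gamma$, uniform on each edge, and the number $p_k^X$ by
\[
\nu_k^X(e)=(I-\Delta_1)^k[\tilde e,\tilde e],
\qquad
p_k^X=\sum_{v\in V}(I-\Delta_0)^k[\tilde v,\tilde v].
\]
Here $\tilde e$ and $\tilde v$ are arbitrary lifts of $e$ and $v$.
\end{Definition}

The terms of $p_k^X$ are return probabilities of the lazy random walk with transition matrix $I-\Delta_0$, although we will not need this.

\begin{Lemma}\label{lem:limit}
As $k\to\infty$, the number $\nu_k^X(e)$ decreases to $\mu^X(e)$ for every $e\in E$. Moreover $p_k^X\ge0$, and $p_k^X\to0$ if $X$ is infinite.
\end{Lemma}

\begin{proof}
Let $\Delta$ be $\Delta_0$ or $\Delta_1$, and let $\sigma$ be its spectral measure at a unit vector $x$. Then
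\[
\langle(I-\Delta)^kx,x\rangle=\int_{[0,1]}(1-t)^k\,d\sigma(t)
\]
decreases to $\sigma(\{0\})=\langle Px,x\rangle\ge0$, where $P$ is the orthogonal projection onto $\ker\Delta$. For $\Delta_1$ this kernel is $\ker d^*$, so $P=\pi$. For $\Delta_0$ it is $\ker d$, the space of square-summable constant functions, which is zero if $X$ is infinite.
\end{proof}

\subsection{Total mass}

\begin{Lemma}\label{lem:mass}
For every $k$ we have $\nu_k^X(\Gamma)=-\chi(\Gamma)+p_k^X$.
\end{Lemma}

\begin{proof}
Write $1-(1-t)^k=t\,q(t)$ with $q$ a polynomial, and put $M=\varepsilon\, d^*q(\Delta_1)=\varepsilon\, q(\Delta_0)\,d^*$. Then
\[
I-(I-\Delta_1)^k=dM,\qquad I-(I-\Delta_0)^k=Md .
\]
Given $e\in E$ and an endpoint $v$ of $e$, lift them to an edge $\tilde e$ and an endpoint $\tilde v$ of $\tilde e$, and set $m(e,v)=d[\tilde e,\tilde v]\,M[\tilde v,\tilde e]$. Any two such lifted pairs differ by a deck transformation, so $m(e,v)$ is well defined. The entries of $d$ vanish on non-incident pairs. The diagonal entries of the two identities above therefore read
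\[
1-(I-\Delta_1)^k[\tilde e,\tilde e]=\sum_{v\in\{e^-,e^+\}}m(e,v),
\qquad
1-(I-\Delta_0)^k[\tilde v,\tilde v]=\sum_{e\ni v}m(e,v).
\]
Sum the first over $e\in E$ and the second over $v\in V$. The right-hand sides give the same finite sum, so $|E|-\nu_k^X(\Gamma)=|V|-p_k^X$.
\end{proof}

\begin{Theorem}\label{thm:GB}
We have $\mu^X(\Gamma)\ge-\chi(\Gamma)$, with equality if $X$ is infinite. Moreover, for every $k$ and every Borel set $S\subseteq\Gamma$,
\begin{equation}\label{eq:key}
0\le\nu_k^X(S)-\mu^X(S)\le p_k^X .
\end{equation}
\end{Theorem}

\begin{proof}
For the first assertion, let $k\to\infty$ in Lemma~\ref{lem:mass} and apply Lemma~\ref{lem:limit}. The measure $\nu_k^X-\mu^X$ is nonnegative by Lemma~\ref{lem:limit}, and its total mass is $p_k^X-\chi(\Gamma)-\mu^X(\Gamma)\le p_k^X$. This gives \eqref{eq:key}.
\end{proof}

\section{Kazhdan's theorem for metric graphs}
\label{sec:Kazhdan}

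It remains to check that heat measures depend only on short loops.

\begin{Theorem}[{\cite[Theorem~6.1]{SW}}]\label{thm:Kazhdan}
Let $\Gamma'$ be an infinite Galois cover of $\Gamma$, and let $\Gamma_1,\Gamma_2,\dots$ be finite Galois covers of $\Gamma$ with
\begin{equation}\label{eq:tower}
\pi_1(\Gamma_1)\supseteq\pi_1(\Gamma_2)\supseteq\cdots,
\qquad
\bigcap_{n\ge1}\pi_1(\Gamma_n)=\pi_1(\Gamma').
\end{equation}
Then $\mu^{\Gamma_n}(S)\to\mu^{\Gamma'}(S)$, uniformly over all Borel sets $S\subseteq\Gamma$.
\end{Theorem}

\begin{Remark}
The proof does not need the covers $\Gamma_n$ to be finite or nested. It needs only that each element of $\pi_1(\Gamma)$, for all large $n$, belongs to $\pi_1(\Gamma_n)$ if and only if it belongs to $\pi_1(\Gamma')$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:Kazhdan}]
A \emph{tour} of length $j$ at $e\in E$ is a sequence $\gamma=(e_0,v_1,e_1,\dots,v_j,e_j)$ of edges and vertices of $\Gamma$ with $e_0=e_j=e$, in which $v_i$ is an endpoint of both $e_{i-1}$ and $e_i$. Repetitions are allowed. A tour traces a loop in $\Gamma$ through the midpoints of the $e_i$ and the vertices $v_i$. The nonzero entries of $d$ on a Galois cover $X$ equal the corresponding entries on $\Gamma$. So matrix multiplication and unique path lifting give
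\begin{equation}\label{eq:tours}
\Delta_1^j[\tilde e,\tilde e]
=\varepsilon^j\sum_{\gamma}\ \prod_{i=1}^j d[e_{i-1},v_i]\,d[e_i,v_i],
\end{equation}
where $\gamma$ runs over the tours of length $j$ at $e$ whose class lies in $\pi_1(X)$.

Fix $k$. There are finitely many tours of length at most $k$. By \eqref{eq:tower}, for large $n$ the same ones lie in $\pi_1(\Gamma_n)$ as in $\pi_1(\Gamma')$. For such $n$ we have $\nu_k^{\Gamma_n}=\nu_k^{\Gamma'}$ by \eqref{eq:tours}, and hence $p_k^{\Gamma_n}=p_k^{\Gamma'}$ by Lemma~\ref{lem:mass}. Now \eqref{eq:key} places $\mu^{\Gamma_n}(S)$ and $\mu^{\Gamma'}(S)$ in a common interval of length $p_k^{\Gamma'}$. Therefore
\[
\limsup_{n\to\infty}\ \sup_S\,\bigl|\mu^{\Gamma_n}(S)-\mu^{\Gamma'}(S)\bigr|
\le p_k^{\Gamma'} .
\]
By Lemma~\ref{lem:limit}, the right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\section{The rate of convergence}
\label{sec:rate}

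We say that two Galois covers of $\Gamma$ \emph{agree to depth $r$} if the same tours of length at most $r$ lift to loops in both. To get the best rate, we replace $(1-t)^k$ by a Fej\'er polynomial. Chebyshev polynomials serve a similar purpose for Betti numbers in \cite{CW}, and the bound on spectral measures used below is of a known type (see \cite{LO}).

\begin{Theorem}\label{thm:rate}
Let $K=2\sqrt{\ell_{\max}/\varepsilon}$, where $\ell_{\max}$ is the largest edge length. If a Galois cover $X$ agrees to depth $r$ with an infinite Galois cover $\Gamma'$, then every Borel set $S\subseteq\Gamma$ satisfies
\[
\bigl|\mu^X(S)-\mu^{\Gamma'}(S)\bigr|\le\frac{2K|V|}{r+1}.
\]
\end{Theorem}

\begin{proof}
The formula
\[
h(\sin^2\theta)=\left(\frac{\sin((r+1)\theta)}{(r+1)\sin\theta}\right)^2
\]
defines a polynomial $h$ of degree $r$, with $h(0)=1$ and $0\le h(t)\le\min\{1,(r+1)^{-2}t^{-1}\}$ on $(0,1]$. On either cover, define $\nu_h$ and $p_h$ as in Definition~\ref{def:heat}, with $h(\Delta_i)$ in place of $(I-\Delta_i)^k$. Since $h\ge\mathbf 1_{\{0\}}$ on $[0,1]$, the spectral theorem gives $\nu_h\ge\mu$. Since $t$ divides $1-h(t)$, the proof of Lemma~\ref{lem:mass} gives $\nu_h(\Gamma)=-\chi(\Gamma)+p_h$. We know that $\mu(\Gamma)\ge-\chi(\Gamma)$, so \eqref{eq:key} holds for $\nu_h$ and $p_h$. By \eqref{eq:tours} the two covers have the same $\nu_h$, and hence the same $p_h$. Thus
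\[
\bigl|\mu^X(S)-\mu^{\Gamma'}(S)\bigr|\le p_h=\sum_{v\in V}\int h\,d\sigma_v ,
\]
where $\sigma_v$ is the spectral measure of $\Delta_0$ on $\Gamma'$ at $\delta_{\tilde v}$.

For $t>0$, put $f=\mathbf 1_{[0,t]}(\Delta_0)\,\delta_{\tilde v}$ and $s=\sigma_v([0,t])$. Then $f(\tilde v)=\|f\|^2=s$ and $\varepsilon\|df\|^2\le ts$. The model of $\Gamma'$ is infinite, connected and locally finite, so it contains an infinite simple path $\tilde v=w_0,w_1,\dots$. Since $f(w_i)\to0$, the Cauchy--Schwarz inequality gives
\[
s^2=\sum_{i\ge0}\bigl(f(w_i)-f(w_{i+1})\bigr)\bigl(f(w_i)+f(w_{i+1})\bigr)
\le\sqrt{\ell_{\max}}\,\|df\|\cdot2\|f\|\le Ks\sqrt t .
\]
Hence $\sigma_v([0,t])\le K\sqrt t$, and
\[
\int h\,d\sigma_v=\int_0^1\sigma_v(\{h>u\})\,du
\le\int_0^1\frac{K\,du}{(r+1)\sqrt u}=\frac{2K}{r+1}.\qedhere
\]
\end{proof}

\begin{Example}\label{ex:circle}
Let $\Gamma$ be a circle made of two edges, let $X$ be its cover of degree $N$, and let $\Gamma'=\mathbb R$. These covers agree to depth $r=2N-1$. The harmonic forms on $X$ form a line, so the canonical measure of $X$ has mass $1$ and $\mu^X(\Gamma)=1/N$. On the other hand $\mu^{\Gamma'}=0$. The error is $2/(r+1)$, so the order in Theorem~\ref{thm:rate} cannot be improved in general.
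\end{Example}

\begin{thebibliography}{BLPS01}

\bibitem[AL07]{AL}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks},
Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[Ati76]{Ati}
M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras},
Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[BLPS01]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Uniform spanning forests},
Ann. Probab. \textbf{29} (2001), 1--65.

\bibitem[BSW20]{BSW}
H.~Baik, F.~Shokrieh, and C.~Wu, \emph{Limits of canonical forms on towers of Riemann surfaces},
J. reine angew. Math. \textbf{764} (2020), 287--304; arXiv:1808.00477.

\bibitem[CW03]{CW}
B.~Clair and K.~Whyte, \emph{Growth of Betti numbers},
Topology \textbf{42} (2003), 1125--1142.

\bibitem[Don96]{Don}
H.~Donnelly, \emph{Elliptic operators and covers of Riemannian manifolds},
Math. Z. \textbf{223} (1996), 303--308.

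\bibitem[Kaz75]{Kaz}
D.~Kazhdan, \emph{On arithmetic varieties},
Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, 151--217.

\bibitem[Kni13]{Kni}
O.~Knill, \emph{The McKean--Singer formula in graph theory},
preprint (2013), arXiv:1301.1408.

\bibitem[LO18]{LO}
R.~Lyons and S.~Oveis Gharan, \emph{Sharp bounds on random walk eigenvalues via spectral embedding},
Int. Math. Res. Not. (2018); arXiv:1211.0589.

\bibitem[L\"uc94]{Luc}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues},
Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[MS67]{MS}
H.~P. McKean and I.~M. Singer, \emph{Curvature and the eigenvalues of the Laplacian},
J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem[SW19]{SW}
F.~Shokrieh and C.~Wu, \emph{Canonical measures on metric graphs and a Kazhdan's theorem},
Invent. Math. \textbf{215} (2019), 819--862; arXiv:1711.02609.

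\bibitem[YY22]{YY}
S.~Yoo and J.~Yum, \emph{Limit of Bergman kernels on a tower of coverings of compact K\"ahler manifolds},
arXiv:2202.01638 (2022).

\bibitem[Zha93]{Zha}
S.~Zhang, \emph{Admissible pairing on a curve},
Invent. Math. \textbf{112} (1993), 171--193.

\end{thebibliography}
\end{document}
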